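\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\def\qed{\quad \rule{1.5ex}{1.5ex} \bigskip}

\begin{document}
\title{Multiple orthogonal polynomials for Macdonald weights
and the powers of $z-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the explicit third order recurrence relation of
Van Assche and Yakubovich for the multiple orthogonal polynomials of two
Macdonald weights. Multiplying each coefficient by the corresponding moment
turns the $n$th polynomial into a multiple of $(z-1)^n$, and the recurrence
is then read off from the first two derivatives of this power. The same
moments give the differential properties and the Rodrigues formula.
\end{abstract}

\section{Macdonald functions}

The weights in this paper are built from the Macdonald function $K_\nu$,
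the modified Bessel function of the second kind. For real $\nu$ and $x>0$
let $\rho_\nu(x)=2x^{\nu/2}K_\nu(2\sqrt{x})$. A standard integral for
$K_\nu$ \cite[Eq.~10.32.10]{dlmf} and the substitution $t\mapsto x/t$ give
\[
 \rho_\nu(x)=x^\nu\int_0^\infty t^{-\nu-1}e^{-t-x/t}\,dt
            =\int_0^\infty t^{\nu-1}e^{-t-x/t}\,dt ,
\]
and this is the only result that we take from the literature.
Differentiation of the two integrals shows that
\begin{equation} \label{eq:rhodiff}
 (x^{-\nu}\rho_\nu)'=-x^{-\nu-1}\rho_{\nu+1},\qquad \rho_{\nu+1}'=-\rho_\nu .
\end{equation}
If we multiply the second integral by $x^\mu$ and integrate first with
respect to $x$, then we find
\begin{equation} \label{eq:rhomom}
 \int_0^\infty x^\mu\rho_\nu(x)\,dx=\Gamma(\mu+1)\Gamma(\mu+\nu+1),
 \qquad \mu>-1,\quad \mu+\nu>-1 .
\end{equation}

Van Assche and Yakubovich \cite{vay} studied the multiple orthogonal
polynomials for the pair $(x^\alpha\rho_\nu,x^\alpha\rho_{\nu+1})$, with
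$\alpha>-1$ and $\nu\geq0$. Their main result is an explicit recurrence
relation, which is Theorem~\ref{thm:rec} below. They take the existence of
the polynomials and the form of the recurrence from general theory, compute
three subleading coefficients of the polynomials, and substitute these in
the recurrence. The polynomials were also studied by Ben Cheikh and Douak
\cite{bcd} and by Coussement and Van Assche \cite{cva}, where they appear as
terminating ${}_1F_2$ series. The most direct derivation of the recurrence
known to us is that of Kuijlaars and Zhang \cite[Sections 2--4]{kz}, who
treat any number of weights. They represent the dual (biorthogonal) functions
by Mellin--Barnes integrals, find the recurrence of these functions by
residues, and transpose it. Sokal \cite[Section 7.1]{sokal} and Lima
\cite{lima} connect the recurrence with production matrices and branched
continued fractions.

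Our proof has two steps. After a rescaling $T$ of the coefficients,
orthogonality means having a multiple zero at $z=1$ (Theorem~\ref{thm:T}),
and multiplication by $x$ becomes a second order differential operator
(Section~5). Existence, uniqueness, the form of the recurrence and its
coefficients all come out of these steps. No dual functions, contour
integrals, integrations by parts or hypergeometric identities are needed.
Sections 3 and 4 prove the other three theorems of \cite{vay} and are not
used in Section~5.

Several of the ingredients are known. The degree count in
(\ref{eq:wmom}) is the idea of \cite[Lemma 2.1]{kz}, and the description
(\ref{eq:Qmom}) of the type 1 functions is, in terms of Mellin transforms,
that of \cite[Proposition 3.1]{kz} and Wolfs \cite{wolfs}. Claeys, Kuijlaars
and Wang \cite{ckw} divide coefficients by moments in order to transform
biorthogonal systems, and obtain rescaled powers of $x-1$ in this way; see
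also Iserles and N{\o}rsett \cite{in} for related earlier work on
biorthogonal polynomials. The formula in Theorem~\ref{thm:T} is equivalent
to the known ${}_1F_2$ formula. The simplification offered here is to carry
out the whole argument, and the recurrence in particular, on the powers of
$z-1$ without ever expanding them.

\section{Multiple orthogonal polynomials}

We write $\beta=\alpha+\nu$ and assume throughout that
\[ \alpha>-1,\qquad \beta>-1 , \]
which includes the range considered in \cite{vay}. The parameter $\nu$ is
fixed, and we drop the superscript $\alpha$ when it is not needed.

The {\it type 2 polynomial} $p_{n,m}^\alpha$ is the monic polynomial of
degree $n+m$ which is orthogonal on $(0,\infty)$ to $x^{\alpha+j}\rho_\nu$
for $0\le j<n$ and to $x^{\alpha+j}\rho_{\nu+1}$ for $0\le j<m$. The
{\it type 1 polynomials} $A_{n,m}^\alpha$ and $B_{n,m}^\alpha$ have degrees
at most $n$ and $m$, are not both zero, and are such that the function
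$q_{n,m}^\alpha=A_{n,m}^\alpha\rho_\nu+B_{n,m}^\alpha\rho_{\nu+1}$ is
orthogonal to $x^{\alpha+k}$ for $0\le k\le n+m$.

The theorems of \cite{vay} concern the indices $m=n$ and $m=n-1$. These can
be handled together by putting
\begin{align*}
 w_{2j}&=x^{\alpha+j}\rho_\nu, & P_{2j}&=p_{j,j}^\alpha,
   & Q_{2j}&=x^\alpha q_{j,j-1}^\alpha,\\
 w_{2j+1}&=x^{\alpha+j}\rho_{\nu+1}, & P_{2j+1}&=p_{j+1,j}^\alpha,
   & Q_{2j+1}&=x^\alpha q_{j,j}^\alpha,
\end{align*}
with $B_{0,-1}^\alpha=0$. Thus $P_n$ is monic of degree $n$ and orthogonal
to $w_0,\ldots,w_{n-1}$, whereas $Q_n$ is a linear combination of
$w_0,\ldots,w_n$ which is orthogonal to $1,x,\ldots,x^{n-1}$.

By (\ref{eq:rhomom}) the moments of $w_0$ are the positive numbers
\[ m_k=\Gamma(k+\alpha+1)\Gamma(k+\beta+1),\qquad k=0,1,2,\ldots . \]
Each step from $w_i$ to $w_{i+1}$ raises the argument of one gamma function
by one. Hence, with $s_{2j}=\beta+j+1$ and $s_{2j+1}=\alpha+j+1$,
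\begin{equation} \label{eq:wmom}
 \int_0^\infty x^kw_i(x)\,dx=m_k\,r_i(k),\qquad
 r_i(k)=(k+s_0)\cdots(k+s_{i-1}),
\end{equation}
where $r_0=1$. Note that $r_i$ is a polynomial of exact degree $i$. We
define an invertible linear map $T$ on polynomials by
\[ T(x^k)=m_kz^k,\qquad k=0,1,2,\ldots . \]

\begin{theorem} \label{thm:T}
For every $n\geq0$ the polynomial $P_n$ exists, is unique, and is given by
\begin{equation} \label{eq:TP}
 TP_n=m_n(z-1)^n .
\end{equation}
\end{theorem}

{\bf Proof:}
For any polynomial $p(x)=\sum_k a_kx^k$ we have
\begin{align*}
 \int_0^\infty p(x)w_i(x)\,dx&=\sum_k a_km_k\,r_i(k),\\
 (Tp)^{(i)}(1)&=\sum_k a_km_k\,k(k-1)\cdots(k-i+1).
\end{align*}
As $i$ runs from $0$ to $n-1$, both $r_i(k)$ and $k(k-1)\cdots(k-i+1)$ run
through a basis of the polynomials in $k$ of degree less than $n$.
Therefore $p$ is orthogonal to $w_0,\ldots,w_{n-1}$ if and only if $(z-1)^n$
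divides $Tp$. Moreover $p$ is monic of degree $n$ if and only if $Tp$ has
leading term $m_nz^n$. Together these two conditions say that
$Tp=m_n(z-1)^n$. \qed

The type 1 polynomials are also determined by (\ref{eq:wmom}). The $k$th
moment of $\sum_{i=0}^n\gamma_iw_i$ is $m_kR(k)$, where
$R=\sum_{i=0}^n\gamma_ir_i$, and each polynomial $R$ of degree at most $n$
comes from exactly one vector $(\gamma_0,\ldots,\gamma_n)$. Type 1
orthogonality means that $R$ vanishes at $0,1,\ldots,n-1$, that is, $R$ is a
multiple of $(-k)_n$, where $(a)_n=a(a+1)\cdots(a+n-1)$. So the type 1
polynomials exist and are unique up to a common factor. We choose this
factor by requiring
\begin{equation} \label{eq:Qmom}
 \int_0^\infty x^kQ_n(x)\,dx=m_k\,(-k)_n,\qquad k=0,1,2,\ldots .
\end{equation}
In particular $Q_0=x^\alpha\rho_\nu$. Theorem~\ref{thm:rod} will show that
this is the normalization of \cite{vay}.

\section{Differential properties}

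Differentiation links the parameters $\alpha$ and $\alpha+1$. Symbols
without a superscript always belong to the parameter $\alpha$. We start
with \cite[Theorem 1]{vay}.

\begin{theorem} \label{thm:d2}
For $n\geq1$ we have $(P_n^\alpha)'=nP_{n-1}^{\alpha+1}$, that is,
\[
 (p_{n,n}^\alpha)'=2n\,p_{n,n-1}^{\alpha+1},\qquad
 (p_{n,n-1}^\alpha)'=(2n-1)\,p_{n-1,n-1}^{\alpha+1}.
\]
\end{theorem}

{\bf Proof:}
Since $m_{k-1}^{\alpha+1}=m_k$ for $k\ge1$, every polynomial $p$ satisfies
$T^{\alpha+1}(p')=(Tp)'$. By (\ref{eq:TP}) it follows that
\[
 T^{\alpha+1}(P_n')=n\,m_n(z-1)^{n-1}=T^{\alpha+1}(nP_{n-1}^{\alpha+1}),
\]
and $T^{\alpha+1}$ is invertible. \qed

The companion result for type 1 is \cite[Theorem 2]{vay}, which we state
with $\alpha$ shifted by one.

\begin{theorem} \label{thm:d1}
For $n\geq0$ we have $(Q_n^{\alpha+1})'=Q_{n+1}^\alpha$, that is,
\[
 (x^{\alpha+1}q_{n,n}^{\alpha+1})'=x^\alpha q_{n+1,n}^\alpha,\qquad
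 (x^{\alpha+1}q_{n,n-1}^{\alpha+1})'=x^\alpha q_{n,n}^\alpha .
\]
\end{theorem}

{\bf Proof:}
Write $Q_n^{\alpha+1}=\sum_{i=0}^n\gamma_iw_i^{\alpha+1}$. Since
$r_i^{\alpha+1}(k-1)=r_i(k)$, the normalization (\ref{eq:Qmom}) gives the
polynomial identity $\sum_i\gamma_ir_i(k)=(1-k)_n$. Next, apply
(\ref{eq:rhodiff}) to $w_{2j}^{\alpha+1}=x^{\beta+j+1}(x^{-\nu}\rho_\nu)$
and to $w_{2j+1}^{\alpha+1}=x^{\alpha+j+1}\rho_{\nu+1}$. In both cases the
result is $(w_i^{\alpha+1})'=s_iw_i-w_{i+1}$, so that
\begin{equation} \label{eq:Qder}
 (Q_n^{\alpha+1})'=\sum_{i=0}^n\gamma_i(s_iw_i-w_{i+1}).
\end{equation}
This is a linear combination of $w_0,\ldots,w_{n+1}$. Because
$s_ir_i(k)-r_{i+1}(k)=-k\,r_i(k)$, its $k$th moment is
$-k\,m_k(1-k)_n=m_k(-k)_{n+1}$. By (\ref{eq:Qmom}) it is $Q_{n+1}^\alpha$.
\qed

All the $s_i$ are positive. Induction on $n$ in (\ref{eq:Qder}), for all
$\alpha$ at once, therefore shows that the coefficient of $w_i$ in $Q_n$ is
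nonzero and has sign $(-1)^i$ for $0\le i\le n$. In particular
$A_{n,m}^\alpha$ and $B_{n,m}^\alpha$ have exact degrees $n$ and $m$ when
$m\in\{n,n-1\}$ and $m\ge0$.

\section{Rodrigues formula}

Repeated differentiation now gives \cite[Theorem 3]{vay}.

\begin{theorem} \label{thm:rod}
For $n\geq0$ we have $Q_n^\alpha=(x^{n+\alpha}\rho_\nu)^{(n)}$, that is,
\[
 x^\alpha q_{n,n-1}^\alpha=\frac{d^{2n}}{dx^{2n}}
     \left(x^{2n+\alpha}\rho_\nu\right),\qquad
 x^\alpha q_{n,n}^\alpha=\frac{d^{2n+1}}{dx^{2n+1}}
     \left(x^{2n+1+\alpha}\rho_\nu\right).
\]
\end{theorem}

{\bf Proof:}
Start from $Q_0^{\alpha+n}=x^{n+\alpha}\rho_\nu$ and apply
Theorem~\ref{thm:d1} $n$ times. \qed

\section{Recurrence relation}

We come to the main result, \cite[Theorem 4]{vay}, for which we need only
Theorem~\ref{thm:T}.

\begin{theorem} \label{thm:rec}
Let $P_{-1}=P_{-2}=0$. Then for every $n\geq0$
\begin{equation} \label{eq:rec}
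 xP_n=P_{n+1}+b_nP_n+c_nP_{n-1}+d_nP_{n-2},
\end{equation}
where
\begin{align*}
 b_n&=(n+\alpha+1)(3n+\alpha+2\nu)-(\alpha+1)(\nu-1),\\
 c_n&=n(n+\alpha)(n+\alpha+\nu)(3n+2\alpha+\nu),\\
 d_n&=n(n-1)(n+\alpha-1)(n+\alpha)(n+\alpha+\nu-1)(n+\alpha+\nu).
\end{align*}
\end{theorem}

{\bf Proof:}
With $\sigma=\alpha+\beta+3$ and $\tau=(\alpha+1)(\beta+1)$ we have
\begin{equation} \label{eq:ratio}
 \frac{m_{k+1}}{m_k}=(k+\alpha+1)(k+\beta+1)=k(k-1)+\sigma k+\tau .
\end{equation}
This says that the identity
\[ T(xp)=z^3(Tp)''+\sigma z^2(Tp)'+\tau z\,Tp \]
holds for $p=x^k$, and hence for all polynomials $p$. Take $p=P_n$ and put
$u=z-1$, so that $TP_n=m_nu^n$. Then
\begin{align*}
 \frac{T(xP_n)}{m_n}
  &=n(n-1)(u+1)^3u^{n-2}+\sigma n(u+1)^2u^{n-1}+\tau(u+1)u^n\\
  &=\frac{m_{n+1}}{m_n}\,u^{n+1}+[3n(n-1)+2\sigma n+\tau]\,u^n\\
  &\qquad+n(3n-3+\sigma)\,u^{n-1}+n(n-1)\,u^{n-2}.
\end{align*}
For $n=0$ and $n=1$ the negative powers of $u$ have coefficient zero and are
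omitted, in agreement with $c_0=d_0=d_1=0$. Since $T^{-1}u^j=P_j/m_j$, we
obtain (\ref{eq:rec}) with
\begin{gather*}
 b_n=3n(n-1)+2\sigma n+\tau,\\
 c_n=n(3n+\alpha+\beta)\frac{m_n}{m_{n-1}},\qquad
 d_n=n(n-1)\frac{m_n}{m_{n-2}} .
\end{gather*}
By (\ref{eq:ratio}) and $\beta=\alpha+\nu$ the last two are the stated
products, and both expressions for $b_n$ are equal to
$3n^2+(4\alpha+2\nu+3)n+(\alpha+1)(\alpha+\nu+1)$. \qed

The proof explains the constants in $b_n\sim3n^2$, $c_n\sim3n^4$ and
$d_n\sim n^6$: they are the binomial coefficients in $(u+1)^3$.

The same two steps apply to the $M$ weights $v_0,\ldots,v_{M-1}$ of
\cite{kz}. The $k$th moment of $v_\ell$ is $(k+\nu_1+1)_\ell\,m_k$, where
now $m_k=\prod_{j=1}^M\Gamma(k+\nu_j+1)$ and all $\nu_j>-1$. The $k$th
moment of $w_{jM+\ell}=x^jv_\ell$ is then $m_k$ times a polynomial in $k$ of
exact degree $jM+\ell$, so Theorem~\ref{thm:T} holds with the same proof. If
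$m_{k+1}/m_k=\sum_{j=0}^M\phi_j\,k(k-1)\cdots(k-j+1)$, then
$T(xp)=\sum_{j=0}^M\phi_jz^{j+1}(Tp)^{(j)}$, and putting $z=u+1$ gives the
recurrence of \cite[Section 4]{kz} in the form
\[
 xP_n=P_{n+1}+\sum_{\ell=0}^{\min(n,M)}\frac{m_n}{m_{n-\ell}}
 \left[\,\sum_{j=\ell}^M\binom{j+1}{\ell+1}\binom{n}{j}\,j!\,\phi_j\right]
 P_{n-\ell}.
\]
For $M=1$ this is the three term recurrence of the monic Laguerre
polynomials.

\begin{thebibliography}{99}

\bibitem{bcd} Y. Ben Cheikh, K. Douak,
{\it On two-orthogonal polynomials related to the Bateman's
$J_n^{u,v}$-function}, Methods Appl. Anal. {\bf 7} (2000), 641--662.

\bibitem{ckw} T. Claeys, A. B. J. Kuijlaars, D. Wang,
{\it Correlation kernels for sums and products of random matrices},
Random Matrices Theory Appl. {\bf 4} (2015); arXiv:1505.00610.

\bibitem{cva} E. Coussement, W. Van Assche,
{\it Some properties of multiple orthogonal polynomials associated with
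Macdonald functions}, J. Comput. Appl. Math. {\bf 133} (2001), 253--261.

\bibitem{in} A. Iserles, S. P. N{\o}rsett,
{\it On the theory of biorthogonal polynomials},
Trans. Amer. Math. Soc. {\bf 306} (1988), 455--474.

\bibitem{kz} A. B. J. Kuijlaars, L. Zhang,
{\it Singular values of products of Ginibre random matrices, multiple
orthogonal polynomials and hard edge scaling limits},
Comm. Math. Phys. {\bf 332} (2014), 759--781; arXiv:1308.1003.

\bibitem{lima} H. Lima,
{\it Multiple orthogonal polynomials associated with branched continued
fractions for ratios of hypergeometric series}, arXiv:2208.03539.

\bibitem{dlmf} {\it NIST Digital Library of Mathematical Functions},
{\tt https://dlmf.nist.gov}.

\bibitem{sokal} A. D. Sokal,
{\it Multiple orthogonal polynomials, $d$-orthogonal polynomials,
production matrices, and branched continued fractions}, arXiv:2204.11528.

\bibitem{vay} W. Van Assche, S. B. Yakubovich,
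{\it Multiple orthogonal polynomials associated with Macdonald functions},
Integral Transform. Spec. Funct. {\bf 9} (2000), 229--244;
arXiv:math/0101188.

\bibitem{wolfs} T. Wolfs,
{\it Applications of multiple orthogonal polynomials with hypergeometric
moment generating functions}, arXiv:2401.08312.

\end{thebibliography}
\end{document}
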